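\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\title[The Zhang--Kawazumi invariant in large genus]{Lower bounds for the Zhang--Kawazumi invariant and the size of its infimum in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We strengthen Wilms' lower bounds for the Zhang--Kawazumi invariant \(\varphi(X)\) of a compact Riemann surface of genus \(g\), and we show how much room they leave. We raise the hyperelliptic bound by a term linear in \(g\), which is the optimal order. For covers of the sphere of degree \(d\le\sqrt g\) we prove
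\[\varphi(X)\ge g-\log g+\frac gd\Big(\log\frac g{d^2}-2\Big),\]
which is sharp up to \(O_d(g)\). We also prove that the infimum of \(\varphi\) in genus \(g\) is \(g-\Theta(\log g)\): in every large genus it lies between \(g-2\log g\) and \(g-(\frac43-o(1))\log g\). The lower bounds give new height bounds in the Bogomolov conjecture.
\end{abstract}
\maketitle

\section{Introduction}
Kawazumi \cite{Kaw08} and Zhang \cite{Zha10} attached a positive real number \(\varphi(X)\) to every compact connected Riemann surface \(X\) of genus \(g\ge2\). For a curve over a number field, its values at the archimedean places bound the admissible self-intersection number \(\omega_a^2\) from below, and with it the heights of almost all algebraic points. Write \(H_g=1+\frac12+\dots+\frac1g\). Wilms \cite[Theorem 1.1]{Wil26} proved that
\begin{equation}\label{wilms}
\varphi(X)>w(g):=\frac{g(g+2)-(2g+1)H_g}{g-1},
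\end{equation}
where \(w(g)\ge g-2\log g\) for \(g\ge3\), and that \(\varphi(X)>\frac g2(H_g-1)\) if \(X\) is hyperelliptic.

Our first theorem strengthens both inequalities and fills in the range between them. Let \(\beta\) be the density of the Arakelov measure of \(X\) with respect to the hyperbolic probability measure.

\begin{Thm}\label{lower}
Let \(X\) be a compact connected Riemann surface of genus \(g\ge2\).
\begin{enumerate}[label=(\alph*)]
\item With gradient and area taken in the hyperbolic metric,
\[\varphi(X)\ge w(g)+\frac1{16\pi}\int_X\big(|\nabla\beta|^2+2(\beta-1)^2\big)\,dx.\]
\item If \(X\) is hyperelliptic, then \(\varphi(X)\ge\frac g2(H_g-1)+cg\) with an absolute constant \(c>0\).
\item If \(X\) has a holomorphic map of degree \(d\ge2\) to \(\mathbb P^1\), then
\begin{equation}\label{gon1}
\varphi(X)\ge w(g)+\frac{3g}{2d}-6\log g-3.
\end{equation}
If moreover \(d\le\sqrt g\), then
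\begin{equation}\label{gon2}
\varphi(X)\ge\Phi(g,d):=g-\log g+\frac gd\Big(\log\frac g{d^2}-2\Big).
\end{equation}
\end{enumerate}
\end{Thm}

The second theorem compares these bounds with the truth. Let \(m(g)\) be the infimum of \(\varphi\) in genus \(g\), and let \(m(g,d)\) be its infimum over the surfaces of genus \(g\) with a map of degree \(d\) to \(\mathbb P^1\).

\begin{Thm}\label{sharp}
Let \(g\to\infty\) through all integers.
\begin{enumerate}[label=(\alph*)]
\item For fixed \(d\ge2\) we have \(m(g,d)=\frac gd\log g+O_d(g)\). Moreover,
\[m(g,2)-\tfrac g2(H_g-1)\asymp g.\]
\item We have \(\big(\frac43-o(1)\big)\log g\le g-m(g)\le2\log g\).
\end{enumerate}
\end{Thm}

The second inequality in Theorem \ref{sharp} (b) is \eqref{wilms}, which superseded a bound of order \(g^{-1/3}\) by Yu, Yuan and Zhou \cite{YYZ26}. Jorgenson, Kramer, Smajlovi\'c and Spilioti \cite[Theorem 1.3]{JKSS26a} showed that the leading term of \eqref{wilms} is sharp. They proved \(\varphi(X)=g+o(g)\) for several families, with error \(O(g^{12/13})\) for congruence towers of Shimura curves. Theorem \ref{sharp} (b) shows that a negative logarithmic term is necessary too. No bound depending only on the genus can exceed \(w(g)\) by more than \((\frac23+o(1))\log g\). By \eqref{gon1}, a surface of large genus with \(\varphi(X)\le g\) has gonality at least \(g/(6\log g)\).

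We do not determine the coefficient of \(\log g\) in \(m(g)\), and we do not compute \(c\). Our coefficient \(\frac43\) is the one in the systole bound of Buser and Sarnak \cite{BS94}, while \(2\) is the coefficient in the area bound for the systole. Proposition \ref{geodesics} explains the link.

The lower bounds use Wilms' description of \(\varphi(X)\) as the energy of a matrix-valued function. He tests this function against the projectors onto the osculating flag. We use flags built from a pencil, and we add test functions made from Toeplitz matrices and from the hyperbolic metric. For Theorem \ref{sharp} (b) we bound \(\varphi(X)-g\), with error \(O(1)\), by a regularized sum over closed geodesics. We estimate this sum on congruence surfaces by means of class numbers. We then reach every genus by adding handles along long random slits.

Finally we record an arithmetic consequence. Let \(C\) be a smooth projective geometrically connected curve of genus \(g\ge2\) over a number field \(K\) of degree \(d_K\). Then \(\omega_a^2\ge\frac{g-1}{2g+1}\sum_{\sigma\colon K\to\mathbb C}\varphi(C_\sigma)\), and the coefficient can be doubled if \(C\) is hyperelliptic, see \cite[(1.2)]{Wil26}. By \cite[Theorem 5.6]{Zha93}, for \(\epsilon<\omega_a^2/(4g-4)\) and any divisor \(D\) of degree one, only finitely many \(x\in C(\overline K)\) satisfy \(h_{\mathrm{NT}}(x-D)\le\epsilon\). Here the height is normalized as in \cite{Wil26}. Theorem \ref{lower} therefore gives the following.

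\begin{Cor}
If \(C_{\overline K}\) has gonality \(d\le\sqrt g\), then \(\omega_a^2\ge d_K\frac{g-1}{2g+1}\Phi(g,d)\), and
\[\#\{x\in C(\overline K)\mid h_{\mathrm{NT}}(x-D)\le\epsilon\}<\infty\qquad\text{for all }\epsilon<\frac{d_K\Phi(g,d)}{8g+4}.\]
If \(C\) is hyperelliptic, this set is finite for all \(\epsilon<\frac{d_Kg}{8g+4}(H_g-1+2c)\).
\end{Cor}

\section{The energy form and the Bergman kernel}
This section fixes the notation and recalls two expressions for \(\varphi(X)\). Let \(\omega_1,\dots,\omega_g\) be a basis of \(H^0(X,\Omega^1_X)\) which is orthonormal for \(\frac i2\int\omega\wedge\overline{\omega'}\). Locally write \(\omega_j=f_j\,dz\) and \(f=(f_1,\dots,f_g)^t\). Let \(P\) be the orthogonal projector of \(\mathbb C^g\) onto \(\mathbb Cf\), and put
\[M=\big(\tfrac i2\omega_j\wedge\overline\omega_k\big)_{j,k},\qquad\mu=\tfrac1g\tr M.\]
Then \(\mu\) is the Arakelov measure, \(M=gP\mu\) and \(\int_XM=I\). On functions with values in Hermitian matrices consider the conformally invariant form
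\[\E(A,A')=\frac i\pi\int_X\tr(\partial A\wedge\overline\partial A')=\frac1{2\pi}\int_X\tr(\nabla A\cdot\nabla A')\,dx.\]
By \cite[Lemmas 3.1 and 3.2]{Wil26} there is a smooth traceless Hermitian \(V\) with
\begin{equation}\label{V}
\E(A,V)=\int_X\tr\big(A(M-I\mu)\big)\quad\text{for all }A,\qquad\varphi(X)=2\E(V,V).
\end{equation}
The first identity extends to \(A\) in the Sobolev space \(W^{1,2}\). Expanding \(\E(V-A,V-A)\ge0\) gives
\begin{equation}\label{var}
\varphi(X)\ge J(A):=4\E(A,V)-2\E(A,A).
\end{equation}

Fix a conformal metric with area element \(dx\), area \(v\) and non-negative Laplacian \(\Delta\). Let \(G\) be its Green function, so that \(\Delta_yG(x,y)=\delta_x-1/v\) and \(\int G(x,y)\,dy=0\). Let \(B(x,y)=\sum_j\omega_j(x)\overline{\omega_j(y)}\) be the Bergman kernel. We normalize pointwise norms by \(|\omega|^2dx=\frac i2\omega\wedge\overline\omega\) and write \(B(x)=|B(x,x)|\). Then
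\[B(x)\,dx=g\mu,\qquad\int_X|B(x,y)|^2dy=B(x),\qquad|B(x,y)|^2\le B(x)B(y).\]
Since \(\tr(M(x)M(y))=|B(x,y)|^2dx\,dy\), solving \eqref{V} for \(V\) yields
\begin{equation}\label{green}
\varphi(X)=4\pi\int_{X^2}G(x,y)\Big(|B(x,y)|^2-\frac{B(x)B(y)}g\Big)dx\,dy\le4\pi\int_{X^2}G|B|^2.
\end{equation}
The inequality holds because \(G\) is a positive semi-definite kernel. We also use Schiffer's formula \(B=-4\partial_x\overline\partial_yG\), valid off the diagonal. It is the mixed part of Arakelov's curvature formula recalled in \cite[Section 2]{Wil26}.

\section{Horizontal flags and the bounds in terms of the gonality}
In this section we prove Theorem \ref{lower} (c). Call a flag \(E_1\subset E_2\subset\cdots\) of holomorphic subbundles of \(\OO_X^{\oplus g}\) \emph{horizontal} if \(f\in E_1\) and \(\partial E_k\subset E_{k+1}\otimes\Omega^1_X\). Let \(P_k\) be the orthogonal projector onto \(E_k\), and put \(r_k=g-\operatorname{rk}E_k\) and \(d_k=-\deg E_k\). The next lemma is Wilms' computation \cite[Section 5]{Wil26}, stated for an arbitrary horizontal flag.

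\begin{Lem}\label{flag}
For a horizontal flag we have \(\E(P_k,V)=r_k\) and \(\E(P_k,P_k)=2d_k\). Moreover, \((\overline\partial P_k)P_k=0\), and \(\tr(\partial P_k\wedge\overline\partial P_l)=0\) for \(k<l\). If all \(r_k\) are positive, then so are all \(d_k\), and
\[J\Big(\sum_k\frac{r_k}{2d_k}P_k\Big)=\sum_k\frac{r_k^2}{d_k}.\]
\end{Lem}
\begin{proof}
The first identity follows from \eqref{V} and \(P_kP=P\). The second is the Chern--Weil formula \(c_1(E_k)=-\frac i{2\pi}\tr(\partial P_k\wedge\overline\partial P_k)\).

Differentiate \(P_ks=s\) for a holomorphic section \(s\) of \(E_k\). This gives \((\overline\partial P_k)P_k=0\) and \((\partial P_k)s=(I-P_k)\partial s\). The adjoint of the former is \(P_k\partial P_k=0\), whence \(\partial P_k=(\partial P_k)P_k\). So the image of \(\partial P_k\) lies in \(E_{k+1}\), which \(\overline\partial P_l\) annihilates for \(l>k\).

If \(d_k=0\), then \(P_k\) is constant and \(r_k=\E(P_k,V)=0\). The last formula follows by expanding \(J\).
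\end{proof}

\begin{Pro}\label{pencil}
Let \(\pi\colon X\to\mathbb P^1\) have degree \(d\), let \(0\le a<g\) be an integer, and put \(n_b=g-a-b(d-1)\). Then
\[\varphi(X)\ge\sum_{k=1}^a\frac{(g-k)^2}{k(k+1)(g-1)}+\sum_{b\ge1,\ n_b>0}\frac{n_b^2}{a(a+1)(g-1)+bd\,n_b}.\]
\end{Pro}
The cases \(a=g-1\) and \((a,d)=(0,2)\) give the two expressions in Wilms' theorem.
\begin{proof}
Put \(L=\pi^*\OO(1)\) and \(U_b=H^0(X,\Omega_X^1\otimes L^{-b})\). As \(h^0(L^b)\ge b+1\), Riemann--Roch gives \(h_b:=\dim U_b\ge g-b(d-1)\).

For \(0\le k<h_b\) let \(R_{k,b}\subset U_b\otimes\OO_X\) be the kernel of the evaluation map to the bundle of \((k-1)\)-jets of \(\Omega_X^1\otimes L^{-b}\). Its local sections are the holomorphic families \(\eta_x\in U_b\) with \(\operatorname{ord}_x\eta_x\ge k\). By the Wronskian criterion the evaluation map is generically surjective. Hence \(R_{k,b}\) is a subbundle of rank \(h_b-k\), and
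\[-\deg R_{k,b}\le k(2g-2-bd)+k(k-1)(g-1)\le k(k+1)(g-1).\]
Let \(s_x\in H^0(L)\) have divisor \(\pi^*(\pi(x))\). The lines \(\mathbb Cs_x\) form a bundle isomorphic to \(L^{-1}\). Multiplication by \(s_x^b\) is injective on every fibre. So \(N_{k,b}=s_x^bR_{k,b}\) is a subbundle of \(U_0\otimes\OO_X\) of rank \(h_b-k\), with
\[-\deg N_{k,b}\le k(k+1)(g-1)+bd(h_b-k).\]

Consider the chain
\[N_{1,0}\supset\dots\supset N_{a,0}\supset N_{a,1}\supset N_{a,2}\supset\cdots,\]
continued as long as \(n_b>0\), and starting with \(N_{0,1}\) if \(a=0\). Differentiation in \(x\) maps each member into the preceding one. Indeed, it lowers \(\operatorname{ord}_x\eta_x\) by at most one, and in
\[\partial_x(s_x^b\eta_x)=s_x^{b-1}\big(b\,(\partial_xs_x)\eta_x+s_x\partial_x\eta_x\big)\]
the bracket still vanishes to order \(a\) at \(x\). All forms in the chain vanish at \(x\). Thus the annihilators \(N^\perp\subset U_0^\vee\otimes\OO_X=\OO_X^{\oplus g}\) form a horizontal flag. The bundle \(N^\perp\) has corank \(\operatorname{rk}N\) and degree \(\deg N\). Now apply Lemma \ref{flag} and \eqref{var}. We may replace \(h_b-a\) by \(n_b\), since each summand is increasing in that variable.
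\end{proof}

\begin{proof}[Proof of \eqref{gon2}]
Take \(a=d-1\). Since \((g-k)^2\ge(g-1)(g-2k)\), the first sum in Proposition \ref{pencil} is at least \(g-g/d-2\log d\).

Put \(\kappa=d(d-1)(g-1)/n_0\), where \(n_0=g-d+1\). From \(n_0\le n_b+bd\) we get \(\kappa n_0+bd\,n_b\le(bd+\kappa)(n_b+\kappa)\). So the \(b\)-th term of the second sum is at least
\[\frac{n_b-\kappa}{bd+\kappa}\ge\frac{n_0}{bd+\kappa}-1.\]
Summing over \(1\le b\le n_0/d\) gives at least \(\frac{n_0}d\big(\log\frac{n_0+\kappa}{d+\kappa}-1\big)\). We have \(n_0(n_0+\kappa)\ge g(g-1)\) and \(n_0(d+\kappa)\le d^2(g-1)\). As \(d^2\le g\), the second sum is therefore at least \(\frac gd(\log\frac g{d^2}-1)-\log\frac g{d^2}\). Adding the two estimates proves \eqref{gon2}.
\end{proof}

From now on \(E_k=N_{k,0}^\perp\), for \(1\le k<g\), is the osculating flag. It does not depend on \(\pi\), and it has \(P_1=P\), \(r_k=g-k\), \(d_1=2g-2\) and \(d_k\le k(k+1)(g-1)\).

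\begin{proof}[Proof of \eqref{gon1}]
Put \(a_k=\frac{g-k}{2k(k+1)(g-1)}\) and \(A=\sum a_kP_k\). Then \(J(A)\ge w(g)\) by Lemma \ref{flag}, and \(\sum ka_k\le\frac12\log g\).

View \(\pi\) as a map \(u=(u_1,u_2,u_3)\) to the unit sphere. By Hersch's balancing argument \cite{Her70} we may assume, after a M\"obius transformation, that \(\int u_j\mu=0\). Put
\[C_j=\int_Xu_jM,\qquad A'=\sum_ju_jC_j,\qquad t=\sum_j\tr C_j^2.\]
Then \(\E(A',V)=t\), and \(A'(x)=\int(u(x)\cdot u(y))M(y)\le I\). The coordinates on the sphere are orthogonal eigenfunctions with eigenvalue \(2\) and squared norm \(4\pi/3\). Writing \(\sigma\) for the spherical area form, we obtain
\[\E(A',A')=\frac{4d}3t,\qquad\E(A',P_k)=\frac1\pi\int_X\tr(P_kA')\,u^*\sigma\le4dk.\]
Therefore \(J(A+\frac3{4d}A')\ge w(g)+\frac{3t}{2d}-6\log g\).

It remains to show \(t\ge g-2d\). Write \(\pi=[s_0:s_1]\), and let \(\Pi(x)\) be the projector of \(\mathbb C^2\) onto the line \(\pi(x)\). In terms of the Pauli matrices, \(\Pi=\frac12(1+\sum u_j\sigma_j)\). The compression of multiplication by \(\Pi\) to \(U_0\otimes\mathbb C^2\) is the Hermitian operator \(\frac12(1+\sum C_j^t\otimes\sigma_j)\), whose square has trace \((g+t)/2\). It fixes \((\eta s_0,\eta s_1)\) for every \(\eta\in U_1\). Hence \((g+t)/2\ge h_1\ge g-d+1\).
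\end{proof}

\section{The remainder term and the bound for hyperelliptic curves}
Here \(X\) carries its hyperbolic metric, so that \(\mu=\beta\,dx/(4\pi(g-1))\). Theorem \ref{lower} (a) follows from the next proposition and \(d_k\le k(k+1)(g-1)\).

\begin{Pro}\label{remainder}
For the osculating flag we have
\[\varphi(X)\ge\sum_{k=1}^{g-1}\frac{(g-k)^2}{d_k}+\frac1{16\pi}\int_X\big(|\nabla\beta|^2+2(\beta-1)^2\big)dx.\]
\end{Pro}
\begin{proof}
Let \(A=\sum\frac{g-k}{2d_k}P_k\). The coefficient of \(P_1=P\) is \(\frac14\). Put
\[\Lambda=\frac i{2\pi}\tr(\partial P\wedge\overline\partial P)=\frac i{2\pi}\partial\overline\partial\log\|f\|^2=\Big(\frac1{2\pi}-\frac1{4\pi}\Delta\log\beta\Big)dx.\]
By Lemma \ref{flag} we have \(\tr(P\overline\partial P_k)=0\) for all \(k\), and \(\tr(\partial P\wedge\overline\partial P_k)=0\) for \(k>1\). So every smooth real function \(u\) satisfies
\begin{gather*}
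\E(uP,V)=\frac1{4\pi}\int u\beta\,dx,\qquad\E(uP,A)=\frac12\int u\Lambda,\\
\E(uP,uP)=\frac1{2\pi}\int|\nabla u|^2dx+2\int u^2\Lambda.
\end{gather*}
Consequently
\[J(A+uP)-J(A)=\frac1\pi\int(u\beta-|\nabla u|^2)\,dx-\int(2u+4u^2)\Lambda.\]
Take \(u=(\beta-1)/4\). Then \(2u+4u^2=(\beta^2-1)/4\), and integration by parts turns the last integral into \(\frac1{8\pi}\int(\beta^2-1-|\nabla\beta|^2)\,dx\). The right-hand side becomes the stated remainder, and \eqref{var} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} (b)]
For hyperelliptic \(X\) we have \(d_k=2k(g-k)\) by \cite[Section 7]{Wil26}, so the sum in Proposition \ref{remainder} equals \(\frac g2(H_g-1)\). It suffices to prove \(\int(\beta-1)^2dx\gg g\). We exhibit two kinds of regions, each contributing at least a positive constant. Both arguments use that the convex functions on an interval form a closed subset of \(L^2\).

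\emph{Collars.} The annular cover belonging to a simple closed geodesic of length \(\ell\) is \(\{z\in\mathbb C/\mathbb Z\mid0<y<\pi/\ell\}\), where \(y=\operatorname{Im}z\), with metric \((\ell/\sin\ell y)^2|dz|^2\). For small \(\ell\), the region \(1\le y\le2\) lies in the standard collar. Let \(F(y)\) be the horizontal mean of \((\ell/\sin\ell y)^2\beta\), which is a constant multiple of \(\|f\|^2\). By Parseval, \(F(y)=\sum_{n\in\mathbb Z}\alpha_ne^{-4\pi ny}\) with \(\alpha_n\ge0\). This is a convex function of \(e^{-4\pi y}\).

As \(\ell\to0\), the function \((\ell/\sin\ell y)^2\) tends uniformly on \([1,2]\) to \(y^{-2}\), which is a strictly concave function of \(e^{-4\pi y}\) there. Hence there are absolute constants \(\varepsilon,c_1>0\) such that the collar contributes at least \(c_1\) whenever \(\ell<\varepsilon\). We take \(\varepsilon<1\). Then primitive closed geodesics shorter than \(\varepsilon\) are simple and have disjoint collars.

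\emph{Discs.} Use the disc model centred at a Weierstrass point. The hyperelliptic involution is \(z\mapsto-z\) and acts on holomorphic forms by \(-1\), so \(f\) is even. The mean of \((1-|z|^2)^{-2}\beta\) over the circle \(|z|^2=t\) is thus a power series in \(t^2\) with non-negative coefficients. It is convex in \(t^2\), whereas \((1-t)^{-2}\) is strictly concave in \(t^2\) near \(0\). So the disc of radius \(\varepsilon/4\) contributes at least an absolute constant \(c_2>0\).

Call a Weierstrass point isolated if its lifts to \(\HH\) have distance at least \(\varepsilon/2\) from all other lifts of Weierstrass points. The discs of radius \(\varepsilon/4\) around isolated points are embedded and disjoint. The half-turns about two lifts at distance \(\delta\) compose to a deck transformation of translation length \(2\delta\). So a non-isolated point lies on a simple closed geodesic shorter than \(\varepsilon\). The involution reverses this geodesic, which therefore contains exactly two Weierstrass points. As there are \(2g+2\) Weierstrass points, we find at least \(g+1\) discs or at least \((g+1)/2\) collars.
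\end{proof}

\section{The infimum for covers of the sphere}
We now prove Theorem \ref{sharp} (a). By Theorem \ref{lower} it suffices to construct, for all large \(g\), a cover of degree \(d\) with \(\varphi(X)\le\frac gd\log g+O(g)\). In this section implied constants may depend on \(d\).

Put \(n=\lfloor\sqrt{(g+d-1)/(2d-2)}\rfloor\). The flat sphere \(\Sigma=(\mathbb C/2n\mathbb Z[i])/\pm1\) has four corners and is tiled by \(2n^2\) unit squares. Fix \(2d-2\) disjoint closed segments inside the unit square, and label them \(1,\dots,d-1,1,\dots,d-1\). In each square of \(\Sigma\) select an initial part of this list of length at least \(d-1\), so that \(g+d-1\) segments are selected in total. Take \(d\) copies of \(\Sigma\). Along each selected segment with label \(j\), slit the copies \(j\) and \(j+1\) and glue them crosswise. By Riemann--Hurwitz this gives a cover \(\pi\colon X\to\Sigma\) of genus \(g\). We give it the pulled-back flat metric.

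Call the preimage of a square a cell. Cells are connected. Together with neighbourhoods of a fixed small width, they fall into finitely many isometry types. We have \(B(x)=\sup_\omega|\omega(x)|^2/\|\omega\|^2\). By the mean value inequality in local coordinates, \(B(x)\ll1+1/r\), where \(r\) is the distance to the ramification points. Hence
\begin{equation}\label{cell}
\|B\|_{L^{3/2}(C)}\ll1\quad\text{for every cell }C.
\end{equation}

Write \(V=V'+V''\), where \(V'\) is the average of \(V\) over the fibres of \(\pi\). Both parts are traceless and lie in \(W^{1,2}\), and they are \(\E\)-orthogonal. The function \(V''\) has mean zero on each cell. Apply the Poincar\'e inequality to its entries and the Sobolev inequality to its Hilbert--Schmidt norm. This gives \(\|V''\|_{L^3(C)}\ll\|\nabla V''\|_{L^2(C)}\). By \eqref{V} and \eqref{cell},
\[\E(V'',V'')=\int_X\tr(V''M)\ll\sum_C\|\nabla V''\|_{L^2(C)}\ll\sqrt{g\,\E(V'',V'')}.\]
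Thus \(\E(V'',V'')\ll g\).

Identify \(\Sigma\) with \(\mathbb P^1\) by \(z\mapsto\wp(z/2n)\), where \(\wp\) belongs to the lattice \(\mathbb Z[i]\). Let \(\chi\le1\) be the chordal distance. The Green function of the round sphere is \(-\frac1{2\pi}\log\chi\) up to an additive constant, and pull-back multiplies energies by \(d\). Testing \eqref{V} on pulled-back functions, we get as in \eqref{green}
\[2\E(V',V')\le\frac2d\int_{X^2}\log\frac1{\chi(\pi x,\pi y)}\,|B(x,y)|^2dx\,dy.\]
On the torus, \(\chi(\wp(z),\wp(z'))\asymp\dist(z,z')\dist(z,-z')\). Let \(\delta(p,q)\) be the flat distance on \(\Sigma\), and \(\delta(p)\) the distance to the corners. Then \(\chi(p,q)\gg\delta(p,q)\delta(p)/n^2\), so
\[\log\frac1{\chi(p,q)}\le\log n+\log^+\frac1{\delta(p,q)}+\log^+\frac n{\delta(p)}+O(1).\]
Integrate against \(|B(x,y)|^2\), which has total mass \(g\). The second term gives \(O(g)\), by \(|B(x,y)|^2\le B(x)B(y)\), \eqref{cell} and H\"older's inequality. The third gives \(\int\log^+(n/\delta(\pi x))B(x)\,dx\ll n^2\ll g\), again by \eqref{cell}. Hence \(\varphi(X)\le\frac{2g}d\log n+O(g)\), as required.\qed

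\section{An upper bound in terms of closed geodesics}
The last three sections prove Theorem \ref{sharp} (b). From now on \(g\) is large, implied constants are absolute, and
\[\tau=(\log g)^2,\qquad T=\tau^2.\]
Let \(X=\Gamma\backslash\HH\) be a closed hyperbolic surface of genus \(g_X\) and area \(v\). For an oriented closed geodesic we write \(\ell\) for its length and \(\ell_0\) for the length of the underlying primitive geodesic. Put
\[S(X)=\sum_{\ell\le T}\frac{\ell_0}{e^\ell-1}.\]
The difference \(S(X)-T\) is a truncated version of the constant term at \(s=1\) of the logarithmic derivative of the Selberg zeta function. We call \(X\) \emph{regular} if
\[g/2\le g_X\le g,\qquad\sys X\ge\tfrac1{10}\log g,\qquad\lambda_1(X)\ge1/\tau,\qquad S(X)\le T.\]

\begin{Pro}\label{geodesics}
If \(X\) is regular, then \(\varphi(X)\le g_X+S(X)-T+O(1)\).
\end{Pro}

As in \cite{JKSS26a}, we compare \eqref{green} with its analogue on \(\HH\). We identify a function \(h(r)\) with the radial kernel \(h(\dist(x,y))\) and write
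\[h^\Gamma(x,y)=\sum_{\gamma\in\Gamma}h(x,\gamma y),\qquad\mathcal I(h)=\int_X\sum_{\gamma\ne1}h(x,\gamma x)\,dx.\]
The Green function of \(\HH\) is \(G_0(r)=-\frac1{2\pi}\log\tanh\frac r2\). It satisfies \(G_0(r)\gg e^{-r}\) for all \(r\), and \(G_0(r)\asymp e^{-r}\) for \(r\ge1\). If \(\sigma_r\) is the uniform probability measure on the circle of radius \(r\), then
\begin{equation}\label{mean}
(G_0*\sigma_r)(r')=G_0(\max(r,r'))\le G_0(r').
\end{equation}
Fix a smooth radial probability density \(\theta\) supported in \([0,\frac14]\), and put \(\nu_r=\theta*\sigma_r*\theta\). Finally, let \(\eta(r)=e^{-r}\mathbf 1_{r\le T+2}\).

\begin{Lem}\label{count}
Let \(X\) be regular and \(x,y\in\HH\).
\begin{enumerate}[label=(\alph*)]
\item For \(r\ge T-1\), the kernels \(\nu_r^\Gamma-1/v\), \(\nu_r*G\) and \(\partial_x\overline\partial_y(\nu_r*G)\) are \(O(g^{-10})\).
\item For \(r\ge T\), there are \(O(e^r/g)\) elements \(\gamma\) with \(\dist(x,\gamma y)\in[r,r+1]\).
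\item We have \(\mathcal I(G_0\mathbf 1_{r\le T})\le S(X)\) and \(\mathcal I(G_0\mathbf 1_{r\le5T})\ll T\).
\item If a point of \(\Gamma y\) closest to \(x\) is omitted, then \(\sum_\gamma\eta(x,\gamma y)\ll Tg^{-1/20}\).
\end{enumerate}
\end{Lem}
\begin{proof}
(a) On an eigenfunction with eigenvalue \(s(1-s)\), where \(\operatorname{Re}s\ge\frac12\), the operator \(\sigma_r\) acts by the spherical function, which is \(O((1+r)e^{-(1-\operatorname{Re}s)r})\). For non-constant eigenfunctions, \(1-\operatorname{Re}s\ge1/\tau\). So \(\sigma_r\) and \(\sigma_r\Delta^{-1}\) have norm \(O(g^{-10})\) on functions of mean zero. The three kernels are matrix coefficients of these operators between \(\theta^\Gamma(x,\cdot)\) and \(\theta^\Gamma(y,\cdot)\), or their derivatives. These have \(L^2\)-norm \(O(1)\).

(b) This follows from (a), since \(\int_{r-1}^{r+2}\nu_{r'}\,dr'\gg e^{-r}\) on \([r,r+1]\).

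(c) By Selberg's unfolding \cite[Chapter 10]{Iwa02}, a conjugacy class of length \(\ell\) contributes \(\ell_0e^{-\ell/2}/(2\sinh\frac\ell2)=\ell_0/(e^\ell-1)\) to \(\mathcal I(G_0)\). As \(\dist(x,\gamma x)\ge\ell\), the first claim follows. The second follows from the first and (b).

(d) Put \(R=\frac12\sys X\). The remaining points have distance at least \(R\) from \(x\). By the law of cosines, two orbit points with distances in \([r,r+1]\) subtend an angle \(\gg e^{R-r}\) at \(x\). So each such shell with \(r\ge R\) contributes \(O(e^{-R})\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{geodesics}]
Put \(\nu=\nu_{T+1}\) and \(G_T=G_0-G_0*\nu\). By \eqref{mean}, the kernel \(G_0*\nu\) is constant on \([0,T]\) and equals \(G_0\) on \([T+2,\infty)\). It is \(O(e^{-T})\), and so is \(\partial_x\overline\partial_y(G_0*\nu)\), since the derivatives fall on the two factors \(\theta\). Hence \(0\le G_T\le G_0\mathbf 1_{r\le T+2}\) and \(\int_\HH G_T=T+O(1)\). Comparing Laplacians and means shows that
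\[G=G_T^\Gamma-\frac1v\int_\HH G_T+\nu*G.\]
We have \(\int_{X^2}|B|^2=g_X\) and \(v=4\pi(g_X-1)\). So \eqref{green} and Lemma \ref{count} (a) give
\begin{equation}\label{unfold}
\varphi(X)\le4\pi\int_X\int_\HH G_T(x,y)|B(x,y)|^2\,dy\,dx-T+O(1).
\end{equation}

Let \(B_0=-4\partial_x\overline\partial_yG_0\) be the Bergman kernel of \(\HH\), and write \(B=B_0+B'\) on \(\HH^2\). Use the disc model centred at \(x\), with coordinate \(z\) for \(y\), and put \(u=|z|^2\). The coefficient of \(B_0(x,\cdot)\) is constant and that of \(B(x,\cdot)\) is antiholomorphic. Their ratio at \(z=0\) is \(4\pi B(x)\). Moreover, \(G_0=-\frac1{4\pi}\log u\), and the radial part of \(|B_0|^2dy\) is \(du/4\pi\). The mean value property gives
\[\int_\HH G_T|B|^2dy=\big(8\pi B(x)-1\big)\frac{1+O(e^{-T})}{16\pi^2}+\int_\HH G_T|B'|^2dy.\]
The first term contributes \(2g_X-(g_X-1)+o(1)\) to \eqref{unfold}. It remains to prove
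\begin{equation}\label{rest}
4\pi\int_X\int_\HH G_T|B'|^2\le S(X)+O(1).
\end{equation}

The kernel \(B_T=-4\partial_x\overline\partial_yG_T\) equals \(B_0\) for \(r\le T\) and satisfies \(|B_T|\ll\eta\). By Schiffer's formula and Lemma \ref{count} (a),
\[|B'(x,y)|\le\sum_{\gamma\ne1}|B_T|(x,\gamma y)+O(g^{-10}).\]
The sum is \(O(1)\) by Lemma \ref{count} (d), so the error term contributes \(o(1)\) to \eqref{rest}. We expand the square of the sum.

The diagonal terms give \(\mathcal I(G_T*h)\), where \(h=4\pi|B_T|^2\). The kernel \(h\) has mass \(1+O(e^{-T})\), and mass \(O(e^{-r})\) outside radius \(r\). By \eqref{mean} and the support of \(G_T\), we get
\[G_T*h\le(1+O(e^{-T}))G_0,\qquad(G_T*h)(r)\ll e^{T-2r}\quad\text{for }r\ge T.\]
By Lemma \ref{count} (b) and (c), the diagonal terms total at most \(S(X)+O(1)\).

The off-diagonal terms are bounded by a constant times
\[\int_{X^2}\sum_{\gamma_0,\gamma_1,\gamma_2\text{ distinct}}G_T(x,\gamma_0y)\,\eta(x,\gamma_1y)\,\eta(x,\gamma_2y)\,dx\,dy.\]
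By symmetry in \(\gamma_1\) and \(\gamma_2\), we may assume that \(\gamma_2y\) is not the point omitted in Lemma \ref{count} (d). Summing over \(\gamma_2\) leaves \(O(Tg^{-1/20})\,\mathcal I(G_T*\eta)\). By \eqref{mean}, \(G_T*\eta\ll TG_0\mathbf 1_{r\le5T}\). So these terms are \(O(T^3g^{-1/20})=o(1)\), and \eqref{rest} follows.
\end{proof}

\section{Closed geodesics on congruence surfaces}
We next estimate \(S\) on the surfaces used by Buser and Sarnak \cite{BS94}. Let \(\OO\) be a maximal order in the quaternion algebra of discriminant \(6\) over \(\mathbb Q\), and let \(\OO^1\) be its group of units of norm one. For a prime \(p\ge5\) put \(\Gamma(p)=\OO^1\cap(1+p\OO)\) and \(Y_p=\Gamma(p)\backslash\HH\). This closed surface is a Galois cover of \(\OO^1\backslash\HH\) of degree \(p(p^2-1)/2\), and its genus is \(g_p=1+p(p^2-1)/12\).

Traces in \(\Gamma(p)\) are congruent to \(2\) modulo \(p^2\), so \(\sys Y_p\ge4\log p-1\). The theorems of Selberg and Jacquet--Langlands give \(\lambda_1(Y_p)\ge\frac3{16}\). For both bounds see also \cite[Theorem 1.2]{JKSS26b}. Since its injectivity radius is bounded below, \(Y_p\) has \(O(g_p(1+\lambda))\) eigenvalues up to \(\lambda\).

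\begin{Pro}\label{arith}
There is a prime \(p\) with \(0\le g-g_p\ll g^{8/9}\) and
\[S(Y_p)\le T-\big(\tfrac43-o(1)\big)\log g.\]
\end{Pro}

The use of \(L\)-values to count closed geodesics is classical, see \cite{Has04,SY13} and the references there. Let \(\delta=\delta_0F^2\) be a positive non-square discriminant with \(\delta_0\) fundamental, and let \(\chi\) be the character of \(\delta_0\). For a prime \(q\), with \(k=\operatorname{ord}_qF\), put
\[\LL_q(\delta)=\begin{cases}\sum_{0\le j<k}q^{-j}+q^{-k}(1-\chi(q)/q)^{-1}&\text{if }q\ge5,\\ q^{-k}(1-\chi(q))(1-\chi(q)/q)^{-1}&\text{if }q=2,3.\end{cases}\]
Let \(\LL(\delta)=\prod_q\LL_q(\delta)\), with the primes in increasing order.

By Eichler's theorem \cite[Chapter 30]{Voi21}, the order of discriminant \(D>0\) has \(h^+(D)\prod_{q\mid6}(1-\{\frac Dq\})\) optimal embeddings in \(\OO\) up to \(\OO^1\)-conjugacy. Here \(h^+\) is the narrow class number, and \(\{\frac Dq\}\) is \(1\) if \(q\) divides the conductor and is the Kronecker symbol otherwise. Each embedding gives a primitive geodesic of length \(2\log\varepsilon_D\), where \(\varepsilon_D\) is the fundamental unit of norm one. Dirichlet's formula reads \(h^+(D)\log\varepsilon_D=\sqrt D\,L(1,(\frac D\cdot))\). Summing over \(D\) with \(\delta/D\) a square, we see that all embeddings of the order of discriminant \(\delta\) have total primitive length \(2\sqrt\delta\,\LL(\delta)\).

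Elements of \(\OO^1\) of trace \(t\) correspond to embeddings with \(\delta=t^2-4\). So the prime geodesic theorem for \(\OO^1\) \cite[Theorem 10.5]{Iwa02} and partial summation give
\begin{equation}\label{pgt}
\sum_{2<t\le x}\LL(t^2-4)\sim x.
\end{equation}
Elements \(\gamma\in\Gamma(p)\) of trace \(t=2+p^2a\), with \(a\ne0\), correspond to embeddings of \(\mathbb Z[(\gamma-1)/p]\), which has \(\delta=(t^2-4)/p^2\). Passing to \(Y_p\) multiplies the total primitive length by the degree of the cover. As \(e^\ell-1=e^{\ell/2}\sqrt{t^2-4}\), the geodesics of trace \(t\) satisfy
\begin{equation}\label{trace}
\sum\frac{\ell_0}{e^\ell-1}=(p^2-1)e^{-\ell/2}\LL(\delta)=(1+o(1))\frac{\LL(\delta)}{|a|}\qquad(p\to\infty).
\end{equation}

Put \(Q=g^6\), \(y=(\log Q)^{200}\), \(Z=\lceil e^{(\log y)^3}\rceil\) and \(\LL^y=\prod_{q\le y}\LL_q\). By Mertens' theorem, \(0\le\LL^y\ll\log y\).

\begin{Lem}\label{progression}
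There is a number \(\mathfrak S=\mathfrak S(y)\) with the following property. Let \(t\) run over at least \(Z\) consecutive terms, with \(|t|>2\), of a progression whose difference has no prime factor up to \(y\). Then the mean of \(\LL^y(t^2-4)\) is \(\mathfrak S+o(1)\), uniformly in the progression.
\end{Lem}
\begin{proof}
For each \(q\le y\) choose \(n\) with \(y^{10}\le q^n\le y^{11}\). If \(\operatorname{ord}_q(t^2-4)\le n-3\), then \(t\bmod q^n\) determines \(\LL_q(t^2-4)\). Otherwise \(q^k\ge y^2\), and \(\LL_q\) is within \(O(y^{-2})\) of its limit as \(k\to\infty\). Hence
\[\LL^y(t^2-4)=\prod_{q\le y}(1+\epsilon_q(t))+o(1),\]
where \(\epsilon_q\ll1/q\) has period \(q^n\). Let \(\mathfrak S\) be the mean of this product over a full period, and expand the product.

The terms with more than \(\log y\) factors \(\epsilon_q\) total at most \(\sum_{j>\log y}O(\log\log y)^j/j!=o(1)\). Every other term has a period which is at most \(y^{11\log y}\) and prime to the difference. Replacing the means of these terms by their means over full periods costs \((\log y)^{O(1)}y^{11\log y}/Z=o(1)\).
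\end{proof}

\begin{proof}[Proof of Proposition \ref{arith}]
By \cite[Proposition 2.2]{GS03}, all but \(Q^{1/100+o(1)}\) primitive characters of conductor at most \(Q\) satisfy
\[L(1,\chi)=\big(1+O(1/\log\log Q)\big)\prod_{q\le y}(1-\chi(q)/q)^{-1}.\]
Call \(t\) exceptional if \(2<|t|\le\sqrt Q\) and the character of \(\mathbb Q(\sqrt{t^2-4})\) is one of the exceptions. The values \(|t|\) belonging to a given field are traces of powers of one unit. So there are \(O(g^{1/10})\) exceptional \(t\).

At most \(O(\log Q)\) primes divide a given \(\delta\le Q\), and those above \(y\) alter the Euler product by a factor \(1+o(1)\). Hence \(\LL(\delta)=(1+o(1))\LL^y(\delta)\) whenever \(\delta\le Q\) has a non-exceptional character. Comparing Lemma \ref{progression} with \eqref{pgt} for \(x=\sqrt Q\) shows that \(\mathfrak S\le1+o(1)\).

Let \(p_0\asymp g^{1/3}\) be the real solution of \(1+p_0(p_0^2-1)/12=g\). By \cite{Ing37}, the interval \([p_0-p_0^{2/3},p_0]\) contains \(\gg g^{2/9}/\log g\) primes. All of them satisfy \(0\le g-g_p\ll g^{8/9}\). For each exceptional \(t\), only \(O(1)\) of them divide \(t-2\). So we can choose such a \(p\) for which no \(t\equiv2\pmod{p^2}\) is exceptional.

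Put \(U=5\log g\). Geodesics of length at most \(U\) have \(|t|\le\sqrt Q\) and \(|a|\ll e^{U/2}/p^2\). Since \(p>y\), we may replace \(\LL(\delta)\) by \(\LL^y(t^2-4)\) in \eqref{trace}. The terms with \(|a|\le Z^2\) contribute \(O(\log y\log Z)=o(\log g)\). Split the other values of \(a\), of both signs, into blocks of \(Z\) consecutive integers, and apply Lemma \ref{progression}. This gives
\begin{equation}\label{short}
\sum_{\ell\le U}\frac{\ell_0}{e^\ell-1}\le2\log\frac{e^{U/2}}{p^2}+o(\log g)=U-\tfrac43\log g+o(\log g).
\end{equation}

For longer geodesics we use the Selberg trace formula with the function \(e^{-|u|/2}\xi(|u|)\). Here \(0\le\xi\le1\) equals \(1\) on \([U,T]\), is supported in \([U-1,T+1]\), and has bounded derivatives. The Fourier transform \(h\) satisfies \(h(i/2)=T-U+O(1)\), and \(h(r)\ll e^{-U/4}(1+|r|)^{-4}\) for \(|\operatorname{Im}r|\le\frac14\). So the identity term and the non-zero eigenvalues contribute \(O(ge^{-U/4})=o(1)\). Hence
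\[\sum_{U<\ell\le T}\frac{\ell_0}{e^\ell-1}\le T-U+O(1).\]
Adding \eqref{short} completes the proof.
\end{proof}

\section{The infimum in every large genus}
It remains to pass from genus \(g_p\) to genus \(g\). We use the slit construction, which Dozier \cite{Doz26} applied to fill gaps in the genus for translation surfaces of large systole. We take the slits long and random, and we uniformize again after each step.

Call \(\psi\) a \emph{test function} if it is non-increasing on \((0,\infty)\) and \(0\le\psi(u)\le e^{-u/2}\mathbf 1_{u\le T}\). Put
\[S_X(\psi)=\sum\frac{\ell_0\,\psi(\ell)}{2\sinh(\ell/2)},\]
the sum running over the oriented closed geodesics of \(X\). The largest test function gives \(S(X)\).

\begin{Lem}\label{handle}
If \(X\) is regular, there is a closed hyperbolic surface \(X'\) of genus \(g_X+1\) with \(S_{X'}(\psi)\le S_X(\psi)+O(T^4/g)\) for all test functions \(\psi\).
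\end{Lem}
\begin{proof}
\emph{The slits.} Put \(n=\lceil3T\rceil\). Choose two unit tangent vectors of \(X\) independently and uniformly. Let \(\alpha_1,\alpha_2\colon[0,n]\to\HH\) be lifts of the geodesic segments they generate. Define
\[\Xi=\sum_{i,j\in\{1,2\}}\ \sum_{k,l=0}^n\ \sum_{\gamma\colon(j,\gamma)\ne(i,1)}\eta\big(\alpha_i(k),\gamma\alpha_j(l)\big).\]
For \(i\ne j\), the inner sum has expectation \(\frac1v\int_\HH\eta\ll T/g\). For \(i=j\) it has expectation \(\mathcal I(\eta*\sigma_{|k-l|})/v\). This is also \(O(T/g)\) by Lemma \ref{count} (c), since \(\eta*\sigma_{|k-l|}\ll G_0\mathbf 1_{r\le5T}\) by \eqref{mean}. Fix a choice with \(\Xi\ll T^3/g\). Then distinct lifts of the segments have distance at least \(1\). In particular, the segments are embedded and disjoint in \(X\).

Cut \(X\) along both segments. The resulting surface \(\widehat X\) has two boundary circles, each made of \(2n\) unit edges. Glue the left bank of each slit to the right bank of the other, matching parameters. We obtain a Riemann surface \(X'\) of genus \(g_X+1\), in which the two circles become one circle, the seam. It carries a conformal metric of curvature \(-1\) with two cone points of angle \(4\pi\). By the Ahlfors--Schwarz lemma, this metric is at most the hyperbolic metric of \(X'\).

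\emph{Old classes.} Put \(\Psi(u)=u\psi(u)/(2\sinh\frac u2)\), a non-increasing function. A non-trivial free homotopy class of \(X'\) contributes \(\Psi(\ell)/m\) to \(S_{X'}(\psi)\), where \(m\) is the largest integer for which the class is an \(m\)-th power. Choose a shortest representative for the cone metric, of length \(\ell^*\le\ell\). The contribution is at most \(\Psi(\ell^*)/m\).

A representative which avoids the seam is a closed geodesic of \(X\) of multiplicity at most \(m\). Distinct classes give distinct geodesics. So these classes contribute at most \(S_X(\psi)\).

\emph{New classes.} Now let the representative meet the seam, with \(\ell^*\le T\). It contains no segment of the seam, for otherwise it would run from one cone point to the other and have length at least \(n\). So the seam cuts it into geodesic arcs of \(\widehat X\). Each arc lifts to a segment joining two distinct lifts of the slits. The \emph{type} of an arc consists of a boundary edge containing its initial point, a boundary edge containing its end point, and the element \(\gamma\) for which the lift starting on \(\alpha_i\) ends on \(\gamma\alpha_j\).

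We claim that the cyclic sequence of types determines the free homotopy class. Two arcs of the same type, joined along their two edges, form a loop. It lifts to a closed loop in \(\HH\) cut along all lifts of the slits, and the lift stays in a disc of radius \(T+2\). Since \(n>2T+4\), every slit meeting this disc reaches its boundary. So the components of the cut disc are simply connected, and the loop is null-homotopic. At a junction of two consecutive arcs, the two edges involved either coincide in the seam or meet in one vertex. Hence the homotopies of the arcs fit together, which proves the claim.

Each term of \(\Xi\) accounts for at most four types, according to the choice of banks. An arc of one of these types and of length \(u\le T\) has \(e^{-u}\) at most \(e^2\) times that term. Therefore
\[\sum_{\text{new classes}}e^{-\ell^*}\le\sum_{j\ge1}(4e^2\Xi)^j\ll T^3/g.\]
As \(\Psi(u)\ll Te^{-u}\), the lemma follows.
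\end{proof}

\begin{Lem}\label{stay}
Let \(Y=Y_p\) be as in Proposition \ref{arith}. Suppose that \(g_p\le g_X\le g\) and that \(S_X(\psi)\le S_Y(\psi)+g^{-1/10}\) for all test functions \(\psi\). Then \(X\) is regular.
\end{Lem}
\begin{proof}
We have \(S(X)\le S(Y)+1\le T\). For \(\psi=e^{-u/2}\mathbf 1_{u\le\log g}\) we have \(S_Y(\psi)=0\). Since \(\ell/(e^\ell-1)\ge e^{-\ell}\), this forces \(\sys X\ge\frac1{10}\log g\).

Let \(\psi(u)=(4\pi\tau)^{-1/2}e^{-\tau/4-u^2/4\tau}\). Its restriction to \((0,T]\) is a test function. Both surfaces have \(O(ge^u)\) closed geodesics of length at most \(u\), by \cite[Lemma 6.6.4]{Bus92}. So the lengths above \(T\) contribute \(o(1)\) to \(S_X(\psi)\) and \(S_Y(\psi)\). In the trace formula for the heat kernel at time \(\tau\), the identity term is \(O(ge^{-\tau/4})=o(1)\). Using \(\lambda_1(Y)\ge\frac3{16}\), we obtain
\[1+e^{-\tau\lambda_1(X)}\le S_X(\psi)+o(1)\le S_Y(\psi)+o(1)=\sum_{j\ge0}e^{-\tau\lambda_j(Y)}+o(1)=1+o(1).\]
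Hence \(\lambda_1(X)\ge1/\tau\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (b)]
Start from \(Y_p\) and apply Lemma \ref{handle} exactly \(g-g_p\) times. At every stage the accumulated error is \(O(g^{8/9}T^4/g)\), which is at most \(g^{-1/10}\) for large \(g\). So Lemma \ref{stay} shows that each surface obtained is regular, and the next step is allowed. The final surface \(X\) has genus \(g\). Propositions \ref{geodesics} and \ref{arith} give
\[\varphi(X)\le g+S(Y_p)-T+O(1)\le g-\big(\tfrac43-o(1)\big)\log g.\]
Together with \eqref{wilms}, this proves the theorem.
\end{proof}

\begin{thebibliography}{JKSS26b}
\bibitem[Bus92]{Bus92} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.
\bibitem[BS94]{BS94} P. Buser and P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. 117 (1994), 27--56.
\bibitem[Doz26]{Doz26} B. Dozier, \emph{Translation surfaces with logarithmically growing systole}, arXiv:2611.21853.
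\bibitem[GS03]{GS03} A. Granville and K. Soundararajan, \emph{The distribution of values of \(L(1,\chi_d)\)}, Geom. Funct. Anal. 13 (2003), 992--1028.
\bibitem[Has04]{Has04} Y. Hashimoto, \emph{Arithmetic expressions of Selberg's zeta functions for congruence subgroups}, arXiv:math/0409101.
\bibitem[Her70]{Her70} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970), 1645--1648.
\bibitem[Ing37]{Ing37} A. E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. 8 (1937), 255--266.
\bibitem[Iwa02]{Iwa02} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.
\bibitem[JKSS26a]{JKSS26a} J. Jorgenson, J. Kramer, L. Smajlovi\'c and P. Spilioti, \emph{Arakelov invariants of modular curves in large genus}, arXiv:2612.22358.
\bibitem[JKSS26b]{JKSS26b} J. Jorgenson, J. Kramer, L. Smajlovi\'c and P. Spilioti, \emph{Deterministic and probabilistic asymptotics for Faltings's delta function}, arXiv:2612.21972.
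\bibitem[Kaw08]{Kaw08} N. Kawazumi, \emph{Johnson's homomorphisms and the Arakelov--Green function}, arXiv:0801.4218.
\bibitem[SY13]{SY13} K. Soundararajan and M. Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. 676 (2013), 105--120.
\bibitem[Voi21]{Voi21} J. Voight, \emph{Quaternion algebras}, Springer, 2021.
\bibitem[Wil26]{Wil26} R. Wilms, \emph{A uniform lower bound for the Zhang--Kawazumi invariant and applications to the Bogomolov conjecture}, arXiv:2609.35736.
\bibitem[YYZ26]{YYZ26} J. Yu, X. Yuan and S. Zhou, \emph{Quantitativity on the number of rational points in the Mordell conjecture}, preprint, 2026.
\bibitem[Zha93]{Zha93} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. 112 (1993), 171--193.
\bibitem[Zha10]{Zha10} S. Zhang, \emph{Gross--Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010), 1--73.
\end{thebibliography}
\end{document}
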